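# The joint multifractal spectrum of the velocity and position of a Boltzmann particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be the velocity of a typical particle in a spatially homogeneous gas without angular cutoff, and let $X$ be its position. Xu computed the multifractal spectrum of $V$ for hard and moderately soft potentials, and that of $X$ for hard potentials. We obtain the spectrum of $V$ for all inverse power laws, including very soft potentials, with no regularity assumption on the solution. Under a local bound that is automatic in Xu's range, we obtain the spectrum of $X$ and the exact dimension of the oscillating singularities. For regular solutions we determine the whole joint spectrum of $(V,X)$. The times at which the exponents of $V$ and $X$ are $h$ and $1+H$, with $h<H\le 1/\nu$, have dimension $2\nu h-1-4(H-h)$, and there are none when this number is negative.

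## 1. Introduction

### 1.1 Setting

Consider the homogeneous Boltzmann equation in $\mathbb R^3$ with collision rate $|v-v_*|^\gamma\beta(\theta)$, where
$$c_0\,\theta^{-1-\nu}\mathbf 1_{\theta\le\pi/2}\le\beta(\theta)\le C_0\,\theta^{-2-\nu}\sin\theta\quad\text{on }(0,\pi),$$
$$0<\nu<2,\qquad -3<\gamma\le1,\qquad \gamma+\nu\le2 .$$
A repulsive force $r^{-s}$ with $s>2$ gives $\nu=2/(s-1)$ and $\gamma=1-2\nu$.

Throughout, $(f_t)_{0\le t<T}$ is a weakly continuous family of probability measures with locally bounded second moments, none of which is a Dirac mass. Every weak solution that conserves momentum and energy and does not start from a Dirac mass is such a family. We use nothing else from the equation.

For $w\ne0$, let $\mathbb S_w$ be the unit circle of $w^\perp$, with arc length $de$. A particle of velocity $x$ that meets a particle of velocity $v\neq x$ jumps by
$$Z(w,\theta,e)=|w|\sin\tfrac\theta2\,\Big(\cos\tfrac\theta2\;e-\sin\tfrac\theta2\;\frac w{|w|}\Big),\qquad w=x-v,\quad e\in\mathbb S_w .$$
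All integrals in $v$ are over $v\ne x$. The jump kernel and the drift due to jumps of size at most $r$ are
$$K_t(x,A)=\int f_t(dv)\,|w|^\gamma\int\beta(\theta)\,d\theta\int_{\mathbb S_w}\mathbf 1_A(Z(w,\theta,e))\,de,$$
$$\Gamma^r_t(x)=-\pi\int f_t(dv)\,|w|^\gamma w\int(1-\cos\theta)\,\mathbf 1_{|w|\sin(\theta/2)\le r}\,\beta(\theta)\,d\theta .$$

A *Boltzmann process* is a càdlàg adapted process $V$, on a filtered space satisfying the usual conditions, with the following three properties.

- Its drift converges absolutely: $\int_0^t\!\int|V_s-v|^{\gamma+1}f_s(dv)\,ds<\infty$ a.s. for $t<T$.
- Its jump measure has compensator $K_t(V_{t-},dz)\,dt$.
- For one, equivalently every, $r>0$,
$$V_t=V_0+\sum_{s\le t}\Delta V_s\mathbf 1_{|\Delta V_s|>r}+M^r_t+\int_0^t\Gamma^r_s(V_s)\,ds,\tag{1}$$
where $M^r$ is the compensated sum of the jumps of size at most $r$.

This is the usual martingale problem written in terms of characteristics [8, Theorem II.2.42]. It includes the solutions of the Poisson-driven equation in [15].

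Processes with marginals $f_t$ were constructed by Tanaka [13] for $\gamma=0$, by Fournier [5] in the range of [15], and by Fournier and Mischler [6] for power laws with $-2<\gamma<0$. For bounded classical solutions with $\gamma+\nu\le0$, the characteristics are bounded and the superposition principle [12] provides one. Our results hold for every Boltzmann process, whatever the law of $V_0$.

Put $X_t=\int_0^tV_s\,ds$. We write $g\in C^\alpha(t)$ if $|g(u)-P(u)|\le C|u-t|^\alpha$ near $t$ for some polynomial $P$ of degree at most $\alpha$. The Hölder exponent $h_g(t)$ is the supremum of these $\alpha\ge 0$. Set
$$H_X(t)=h_X(t)-1 .$$
By integration, $H_X\ge h_V$. Define
$$E(h,H)=\{t:h_V(t)=h,\ H_X(t)=H\},\qquad E^{\rm osc}(h)=\bigcup_{H>h}E(h,H).$$
The points of $E(h,h)$ are the *cusp* singularities. The points of $E^{\rm osc}(h)$ are the *oscillating* singularities. We write $\dim$ for Hausdorff dimension.

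### 1.2 Previous results

Jaffard [9] found the spectrum of Lévy processes. For Boltzmann processes, the best results I know of are those of Xu [15].

- If $\nu\in(0,1)$, $\gamma\in(-1,1)$ and $\gamma+\nu>0$, then $\dim\{h_V=h\}=\nu h$ for $h\le1/\nu$, and $h_V\le1/\nu$ everywhere. For power laws this is the range $s>3$. Xu expected the same result for very soft potentials and left it open.
- If moreover $\gamma>0$, that is $s>5$, then $\dim\{H_X=h\}=\dim E(h,h)=\nu h$ for $h\le 1/\nu$.
- In the latter case, $\dim E^{\rm osc}(h)\le2\nu h-1$ for $1/(2\nu)\le h<1/\nu$, and $E^{\rm osc}(h)$ is empty for other $h$. The existence of oscillating singularities was not proved.

For two-sided $\nu$-stable processes on the line, Balança [3] proved that the oscillating singularities of exponent $h$, in the 2-microlocal sense, have dimension exactly $2\nu h-1$. He also bounded the strength of the oscillation, but did not compute the dimension at a given strength. Two-parameter spectra of this kind were proposed in [2]. Yang [16] found the spectrum of a class of jump diffusions, which does not include variable jump rates such as ours.

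### 1.3 New results

Put
$$\Lambda_t(x)=\int\big(|x-v|^{\gamma+\nu}+|x-v|^{\gamma+\min(\nu,1)}\big)f_t(dv).$$
We use two hypotheses.

**(H1)** $\Lambda$ is locally bounded on $(0,T)\times\mathbb R^3$.

**(H2)** $f_t$ has a density, and one of the following holds locally uniformly in $t\in(0,T)$:

- (a) $f_t(v)\le C(1+|v|)^{-6}$;
- (b) $\gamma+\nu\ge-1$, and the Fisher information $4\int|\nabla\sqrt{f_t}|^2$ and the moment of order $2(\gamma+\nu+1)$ are bounded.

Hypothesis (H1) is **automatic** when $\gamma+\min(\nu,1)\ge0$, because both exponents in $\Lambda$ then lie in $[0,2]$. This covers the whole range of [15], with measure initial data. Lemma 1 shows that (H2) implies (H1).

Hypothesis (H2) holds in the following standard situations.

- Maxwellians, for every kernel.
- The weak solutions with finite entropy and all moments treated in [1, Theorem 1.2], where $\gamma>\max(-\nu,-1)$. They are bounded in the Schwartz class on compact subsets of $(0,T)$. See [10] for measure initial data.
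- The global classical solutions for very soft potentials of Imbert, Silvestre and Villani [7], for rapidly decaying data.
- Any solution with locally bounded Fisher information, for power laws with $2<s\le3$. Here $2(\gamma+\nu+1)\le2$.

Each statement below holds almost surely, simultaneously for all exponents and all nonempty open intervals $U\subset(0,T)$.

**Theorem 1 (velocity).** *Assume $\nu\ge1$, or $\gamma+\nu\ge0$, or (H1). This includes every power law $s>2$, with no further assumption on $f$. Then $h_V\le1/\nu$ on $(0,T)$, and*
$$\dim\{t\in U:h_V(t)=h\}=\nu h\qquad(0\le h\le1/\nu).$$

**Theorem 2 (position and oscillations).** *Assume (H1). Then $H_X\le1/\nu$ on $(0,T)$, and*
$$\dim\{t\in U:H_X(t)=h\}=\dim\big(E(h,h)\cap U\big)=\nu h\qquad(0\le h\le1/\nu),$$
$$\dim\big(E^{\rm osc}(h)\cap U\big)=2\nu h-1\qquad\big(1/(2\nu)<h<1/\nu\big).$$
*For all other $h$, the set $E^{\rm osc}(h)\cap U$ is empty.*

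**Theorem 3 (joint spectrum).** *Assume (H2), and let $0\le h<H\le1/\nu$. Then $E(h,H)\cap U$ is nonempty if and only if $2\nu h-1-4(H-h)\ge0$. In that case*
$$\boxed{\ \dim\big(E(h,H)\cap U\big)=2\nu h-1-4(H-h).\ }$$

Theorems 2 and 3 give the dimension of $E(h,H)$ for every pair $(h,H)$, boundary cases included. For instance, under (H2),
$$\max_{t\in U}\big(h_X(t)-h_V(t)\big)=1+\frac1{2\nu+4}.$$

The coefficient $4$ is the dimension of velocity space plus one. The proofs also apply to the rotation-invariant $\nu$-stable process in $\mathbb R^d$, with $4$ replaced by $d+1$. To my knowledge, Theorem 3 is new even in that case.

As in Balança's work, oscillation comes from two close and almost opposite jumps. In a gas, the small jumps caused by one collision partner are nearly confined to a plane. However, any two such planes share a line, and this gives the right rate of cancelling pairs with no regularity of $f$. The other two main ingredients are a proof that larger clusters of jumps do no better than pairs (Section 4), and a Cantor construction that needs no independence (Sections 5 and 6).

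## 2. Four estimates on the kernel

Fix a compact interval $J=[T_0,T_1]\subset(0,T)$ with dyadic rational endpoints, and an integer $B\ge1$. Constants may depend on $J$ and $B$.

**Lemma 1.** *Let $d=3$. The following hold uniformly for $t,t'\in J$ and $|x|\le B+1$.*

**(K1)** *For $0<r\le1$,*
$$K_t(x,\{|z|>r\})\le C\Lambda_t(x)r^{-\nu},\qquad|\Gamma_t^r(x)|\le C\Lambda_t(x)r^{1-\nu}.$$

**(K2)** *For small $r$, $\ K_t(x,\{r\le|z|\le2r\})\ge cr^{-\nu}$.*

**(K3)** *For small $r$ and $r^{2/(d+1)}\le\eta\le1$, there is a Borel function $\kappa\ge0$ such that*
$$K_{t'}(y,\{z':|z+z'|\le\eta r\})\ge\kappa(t',x,z)\quad\text{whenever }r\le|z|\le2r,\ |y-x|\le3r,$$
$$\int_{r\le|z|\le2r}\kappa(t',x,z)\,K_t(x,dz)\ge c\,r^{-2\nu}\eta^d .$$

**(K4)** *Under (H2), $\ K_t(x,dz)\le C|z|^{-d-\nu}dz$.*

*Moreover, (H2) implies (H1), and the hypotheses of Theorem 1 imply $\int_J\Lambda_t(V_t)\,dt<\infty$ a.s.*

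**Proof.** *(K1).* If $|Z|>r$ then $\theta>2r/|w|$, which gives the first bound. If $|Z|\le r$ then $\theta\le\pi r/|w|$, so
$$|\Gamma^r_t(x)|\le C\int|w|^{\gamma+1}\min(1,r/|w|)^{2-\nu}f_t(dv).$$
The factor $\min(1,r/|w|)^{2-\nu}$ is at most $(r/|w|)^{1-\nu}$ if $\nu\le1$, and at most $r^{1-\nu}$ if $\nu\ge1$.

*(K2).* As in [15, Lemma 3.1], we first show that there is $\varepsilon>0$ such that, for all $t\in J$ and all $x$, the restriction $g_{t,x}$ of $f_t$ to
$$\{v:|v-x|\ge\varepsilon,\ |v|\le1/\varepsilon\}$$
has mass at least $\varepsilon$. Otherwise, by the moment bound, there are $t_n\in J$ and a bounded sequence $x_n$ with $f_{t_n}(|v-x_n|<1/n)\to1$. By weak continuity, some $f_t$ is then a Dirac mass, a contradiction.

Let $v$ belong to this set and let $|y-x|\le3r$, with $r$ small. Then $w=y-v$ is bounded and bounded away from $0$. Writing $l=|Z|=|w|\sin(\theta/2)$, we obtain two facts:

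- the image of $|w|^\gamma\beta(\theta)d\theta$ under $\theta\mapsto l$ has density at least $cl^{-1-\nu}$ on $(0,3r]$;
- $|Z/l-e|\le\theta/2\le Cr$ when $l\le3r$.

The first fact gives (K2).

*(K3).* Since $\eta\ge\sqrt r$, the ratio $r/\eta$ is small. Write $\hat z=z/|z|$ and $\omega(v')=(x-v')/|x-v'|$.

Suppose that $v'$ belongs to the set above and that $|\hat z\cdot\omega(v')|\le\eta/8$. The distance from $-\hat z$ to the circle $\mathbb S_{y-v'}$ is at most $\sqrt2(\eta/8+Cr)\le\eta/5$. So this circle contains an arc of length $\eta/10$ on which $|e'+\hat z|\le\eta/4$. If $e'$ is on this arc and $\big|l'-|z|\big|\le\eta r/4$, the corresponding jump $z'$ satisfies
$$|z+z'|\le Cr^2+\eta r/4+\eta r/2\le\eta r .$$
Hence the first inequality of (K3) holds with
$$\kappa(t',x,z)=c\,r^{-\nu}\eta^2\,g_{t',x}\big(\{v':|\hat z\cdot\omega(v')|\le\eta/8\}\big).$$

For any $v$ and $v'$, the circle $\mathbb S_{x-v}$ contains a point $e_0$ orthogonal to $\omega(v')$, because two great circles always meet. If $e$ is within arc distance $\eta/16$ of $e_0$ and $l\in[r,2r]$, then $z=Z(x-v,\theta,e)$ satisfies $|\hat z\cdot\omega(v')|\le\eta/8$. These $(\theta,e)$ have rate at least $c\eta r^{-\nu}$. Integrating against $g_{t,x}(dv)\,g_{t',x}(dv')$ gives the second inequality.

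*(K4).* We use Carleman's change of variables (see [14]). For fixed $v$, the direction $\omega=Z/|Z|$ runs over the hemisphere $\omega\cdot(v-x)>0$, with $d\omega=\frac12\cos\frac\theta2\,d\theta\,de$. Also $Z=l\omega$ with $l=\omega\cdot(v-x)$. For fixed $\omega$, slice the $v$ integral by planes orthogonal to $\omega$, and use $dz=l^2\,dl\,d\omega$. The density of $K_t(x,dz)$ is then
$$\frac1{|z|^2}\int_{x+z+z^\perp}|x-v|^\gamma\frac{2\beta(\theta)}{\cos(\theta/2)}f_t(v)\,d^2v\ \le\ \frac C{|z|^{3+\nu}}\int_{x+z+z^\perp}|x-v|^{q}f_t(v)\,d^2v,$$
where $\sin(\theta/2)=|z|/|x-v|$ and $q=\gamma+\nu+1\in(-2,3]$.

Under (a), the last integral is bounded uniformly over all planes. Under (b), we have $q\ge0$, and by the Cauchy–Schwarz inequality $g=(1+|v|^2)^{q/2}f_t$ is bounded in $W^{1,1}(\mathbb R^3)$. For each $\omega$, the integral of $g$ over almost every plane orthogonal to $\omega$ is at most $\|\nabla g\|_{L^1}$. This proves (K4).

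*The last two claims.* The exponents in $\Lambda$ lie in $(-3,2]$, so (a) implies (H1). Under (b) they lie in $(-2,2]$, and (H1) follows from Hardy's inequality $\int|x-v|^{-2}f_t\le4\int|\nabla\sqrt{f_t}|^2$.

If $\nu\ge1$, then $|w|^{\gamma+\nu}\le|w|^{\gamma+1}+|w|^2$, so $\int_J\Lambda_t(V_t)dt<\infty$ by the definition of the process. In the other cases of Theorem 1, (H1) holds, and $V$ is a.s. bounded on $J$. ∎

From now on we use only (1) and the conclusions of Lemma 1, and we keep the dimension $d$ general. For the rotation-invariant stable process these conclusions are immediate, with $\Lambda$ constant, $\Gamma^r=0$ and $\kappa=cr^{-\nu}\eta^d$.

## 3. Preliminaries

**Localization.** By countability, it suffices to prove the theorems in the interior of $J$ and on the event $\Omega_B=\{\sup_J|V|\le B\}$. We replace $V$ by the process stopped at
$$\zeta=\inf\{t\ge T_0:|V_t|>B+1\}\wedge T_1,$$
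and we set $V_t=V_{T_0}$ and $\mathcal F_t=\mathcal F_{T_0}$ for $t\le T_0$. On $\Omega_B$ this does not change the exponents in the interior of $J$.

The kernel and the drift are now multiplied by $\mathbf 1_{(T_0,\zeta]}$. Put $\lambda_t=\Lambda_t(V_{t-})\mathbf 1_{T_0<t\le\zeta}$. In all three theorems $\int\lambda_t\,dt<\infty$ a.s. Under (H1), $\lambda$ is bounded by a constant.

**Two elementary facts.** The first is Jaffard's jump lemma [9]; it follows from the continuity of polynomials. The second follows from the equivalence of norms in finite dimension.

- **(F1)** If $V\in C^\alpha(t)$, then $|\Delta V_s|\le C|s-t|^\alpha$ for $s$ near $t$.
- **(F2)** If $Q'\subset Q$ are intervals with $|Q'|\ge\varepsilon|Q|$, then $\sup_Q|P|\le C_{N,\varepsilon}\sup_{Q'}|P|$ for every polynomial $P$ of degree at most $N$.

The next lemma is a form of Pruitt's inequality [11].

**Lemma 2.** *For stopping times $\tau\le\tau'$ and $0<r\le1$,*
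$$\mathbb P\Big(\sup_{\tau\le u\le\tau'}|V_u-V_\tau|\ge r\,\Big|\,\mathcal F_\tau\Big)\le Cr^{-\nu}\,\mathbb E\Big[\int_\tau^{\tau'}\lambda_s\,ds\,\Big|\,\mathcal F_\tau\Big].$$

**Proof.** Integrating the tail bound in (K1) gives
$$\int_{|z|\le r}|z|^2K_t(x,dz)\le C\Lambda_t(x)\,r^{2-\nu}.\tag{2}$$
By (1), the event requires a jump larger than $r$, or a displacement of at least $r/2$ by the drift, or one by $M^r$. Bound these three probabilities by the compensation formula, Markov's inequality and Doob's inequality respectively, using (K1) and (2). ∎

Given a time $a$ and a radius $\delta>0$, the *exit times* are
$$\tau_0=a,\qquad\tau_{i+1}=\inf\{u>\tau_i:|V_u-V_{\tau_i}|>\delta\}.\tag{3}$$

**Proposition 3.** *Almost surely, $\dim\{t\in J:h_V(t)\le h\}\le\nu h$ for all $h\ge0$.*

**Proof.** Fix an integer $m$, and let $\chi=\inf\{t:\int_{T_0}^t\lambda\ge m\}\wedge T_1$. Take the exit times with $a=T_0$ and $\delta=2^{-n}$, and let $N_n$ be the number of them that are at most $\chi$. Apply Lemma 2 on each $[\tau_i\wedge\chi,\tau_{i+1}\wedge\chi]$ and sum over $i$. This gives $\mathbb EN_n\le1+Cm2^{n\nu}$.

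Let $h>0$ and $t\in(T_0,\chi)$. Suppose that for all large $n$, the time $t$ is at distance more than $2^{-n/h}$ from these $N_n$ times. Then $|V_u-V_t|\le2^{1-n}$ for $|u-t|\le2^{-n/h}$, so $h_V(t)\ge h$.

Hence $\{h_V<h\}\cap(T_0,\chi)$ lies in the limsup of unions of $N_n$ intervals of length $2^{1-n/h}$. For $s>\nu h$ we have $\sum_nN_n2^{-ns/h}<\infty$ a.s. So this set has dimension at most $\nu h$. Conclude by letting $m\to\infty$ and approximating $h$ from above by rationals. ∎

**Notation for the rest of the paper.** Given rational parameters $0<h<H<1/\nu$ and a large integer $n$, put
$$\rho=2^{-n},\qquad r=\rho^h,\qquad\delta=\rho^H,\qquad\eta=\delta/r=\rho^{H-h}.$$
Both $\eta$ and $\rho\delta^{-\nu}=\rho^{1-\nu H}$ tend to $0$ exponentially in $n$. A *cell* is a closed dyadic interval of length $\rho$. Finally, put
$$D_0(h,H)=2\nu h-1-(H-h),\qquad D(h,H)=2\nu h-1-(d+1)(H-h).$$

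## 4. The upper bound for oscillating times

Let $G(h,H)=\{t\in(T_0,T_1):h_V(t)\le h,\ H_X(t)\ge H\}$.

**Proposition 4.** *Assume (H1). Almost surely, for all $0\le h<H\le1/\nu$, we have $\dim G(h,H)\le D_0(h,H)$. If (K4) holds, then $\dim G(h,H)\le D(h,H)$. In both cases, a negative bound means that the set is empty.*

**Proof.** By the continuity of $D_0$ and $D$, it suffices to fix rationals $0<h<H<1/\nu$ and prove the bounds for $G'=\{h_V<h,\ H_X>H\}\cap(T_0,T_1)$.

We use the following consequence of the compensation formula. If a deterministic measure $\Pi$ dominates the jump kernel, then for deterministic $F\ge0$,
$$\mathbb E\sum_{s_1<\dots<s_j}F\big((s_l,\Delta V_{s_l})_{l\le j}\big)\le\int F\big((s_l,z_l)_{l\le j}\big)\prod_lds_l\,\Pi(dz_l),\tag{4}$$
where the sum is over jump times. To prove this, compensate the last jump, using that the sum over earlier jumps is predictable, and iterate. Without $\Pi$, the same argument applies to $F=g(s_1,\dots,s_j)\prod_l\mathbf 1_{|z_l|>u_l}$ with $u_l\le1$. By (K1) it gives the bound
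$$\Big(\int g\Big)\prod_l Cu_l^{-\nu}.\tag{5}$$

*Step 1: $V$ is close to a step function.* A *window* is a union $Q$ of five consecutive cells whose middle cell lies in $J$. There are $O(2^n)$ windows. Fix an integer $k$ with $(k+1)(1-\nu H)>1$. By (5), the probability that $Q$ contains more than $k$ jumps larger than $\delta$ is $O(\rho^{(k+1)(1-\nu H)})$.

On $Q$, the drift $\int\Gamma^\delta$ moves by at most $C\rho\delta^{1-\nu}\le\delta$. Each coordinate of $M^\delta/\delta$ has jumps bounded by $1$. By (2), its predictable quadratic variation over $Q$ is at most $1$ for large $n$. Since $e^y-1-y\le y^2$ for $|y|\le1$, the exponential supermartingale shows that this coordinate moves by more than $n$ from its initial value with probability at most $2e^{1-n}$.

By the Borel–Cantelli lemma, a.s. for all large $n$ and every window $Q$,
$$\sup_Q|V-Y|\le Cn\delta ,$$
where $Y$ is the step function that agrees with $V$ at the left end of $Q$ and has the jumps of $V$ that are larger than $\delta$. Moreover $Y$ has at most $k$ jumps.

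*Step 2: the jumps must cancel.* Let $t\in G'$, and let $Q$ be a window whose middle cell contains $t$. Since $H_X(t)>H$, there is a polynomial $P$ of degree at most $1+H$ such that $\sup_Q|X-P|\le n\rho\delta$ for all large $n$.

Choose open intervals $Q_-$ and $Q_+$, in the first and last cells of $Q$, of length at least $\rho/(k+1)$ and on which $Y$ is constant. Let $y_*$ be the value of $Y$ on $Q_-$. On $Q_-$, both $X$ and $P$ are within $Cn\rho\delta$ of an affine function with slope $y_*$. By (F2), this holds for $P$, and hence for $X$, on all of $Q$. Therefore
$$\Big|\int_u^{u'}(Y_s-y_*)\,ds\Big|\le Cn\rho\delta\qquad(u,u'\in Q).\tag{6}$$

Let $s_1<\dots<s_j$ be the jump times of $Y$ between $Q_-$ and $Q_+$. Let $z_1,\dots,z_j$ be the jumps, and put $y_0=0$ and $y_i=z_1+\dots+z_i$. Applying (6) on $Q_+$ and on $[s_i,s_{i+1}]$ gives
$$|y_j|\le Cn\delta,\qquad|y_i|\,(s_{i+1}-s_i)\le Cn\rho\delta\quad(1\le i<j).$$

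Since $h_V(t)<h$, we have $\sup_{|u-t|\le\rho}|V_u-V_t|>r$ for infinitely many $n$. For large such $n$, some $|z_l|$ exceeds $r/(2k)$. As $n\delta=o(r)$, a second jump must exceed $r/(4k^2)$. Also, one of $|y_{l-1}|$ and $|y_l|$ exceeds $r/(4k)$, and its index is neither $0$ nor $j$.

So for infinitely many $n$ the window $Q$ is *marked*, in the following sense. It contains jumps $(s_l,z_l)_{l\le j}$ of $V$, with $2\le j\le k$, such that:

1. all $|z_l|$ exceed $\delta$, and two of them exceed $r/(4k^2)$;
2. some gap $s_{i+1}-s_i$ is at most $Cn\eta\rho$;
3. $|z_1+\dots+z_j|\le Cn\delta$.

*Step 3: counting.* By (5) and conditions 1 and 2, a given window is marked with probability at most
$$C\sum_{j=2}^k n\eta\rho^{\,j}\,r^{-2\nu}\delta^{-\nu(j-2)}\le Cn\eta\,(\rho r^{-\nu})^2=Cn\rho^{1-D_0(h,H)}.$$

Under (K4), use (4) with $\Pi(dz)=C|z|^{-d-\nu}dz$, and integrate first over one of the two large jumps. By condition 3, this integral is at most $Cr^{-d-\nu}(n\delta)^d$ instead of $Cr^{-\nu}$. We gain a factor $(n\eta)^d$, so the probability is at most $Cn^{d+1}\rho^{1-D(h,H)}$.

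Let $D_*$ be $D_0(h,H)$ or $D(h,H)$, according to the case. The expected number of marked windows is at most $Cn^{d+1}\rho^{-D_*}$. If $D_*<0$, then a.s. no window is marked for large $n$, so $G'$ is empty. Otherwise, for $s>D_*$, the sum of $|Q|^s$ over all marked windows of all generations is a.s. finite. Hence $\dim G'\le D_*$. ∎

## 5. Three patterns

Let $I=[a,b]\subset J$ be a cell. Let $\tau_i$ be the exit times (3) with radius $\delta$, and put $z_i=\Delta V_{\tau_i}$. Consider the event
$$A=\{a+\rho/3<\tau_1\le a+2\rho/3,\ \ r\le|z_1|\le2r\}.$$
We define three patterns, each with an exponent $\Theta$.

| Pattern | Event | Exponent $\Theta$ |
|---|---|---|
| jump | $V$ has a jump of size in $[r,2r]$ during $(a,b]$ | $\nu h$ |
| step | $A$ and $\tau_2>b$ | $\nu h$ |
| spike | $A$, $\ \tau_2\le\tau_1+\eta\rho$, $\ \lvert z_1+z_2\rvert\le\delta$ and $\tau_3>b$ | $D(h,H)$ |

Steps and spikes are considered only under (H1), and spikes only when $D(h,H)>0$. So $0<\Theta<1$ in all cases.

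We record two consequences of the definitions, valid for large $n$. If $I$ shows a spike, then $|V-V_a|\le4\delta$ on $I\setminus[\tau_1,\tau_2)$. Hence
$$\sup_I|V-V_a|\le3\rho^h,\qquad|V_b-V_a|\le4\rho^H,\qquad\int_I|V_u-V_a|\,du\le7\rho^{1+H}.\tag{7}$$

Put $N=\lceil2+1/\nu\rceil$. If $I$ shows a step, then
$$\sup_I|X-P|\ge c_N\,\rho^{1+h}\quad\text{for every polynomial }P\text{ of degree at most }N.\tag{8}$$
To see this, let $P_0(u)=X_a+(u-a)V_a$. On the first third of $I$ we have $|X-P_0|\le\rho\delta$. By (F2), $\sup_I|P-P_0|\le C_N(\sup_I|X-P|+\rho\delta)$. On the other hand, $|X_b-P_0(b)|\ge\rho r/3-2\rho\delta$. Since $\delta=o(r)$, (8) follows.

### 5.1 Patterns are frequent

Fix a pattern. Let $E_I\in\mathcal F_b$ be the event that $I$ shows this pattern or that $\sup_{u\le b}|V_u|>B$.

**Lemma 5.** *For large $n$ and all cells $I\subset J$, we have $\mathbb P(E_I\mid\mathcal F_a)\ge p:=c\rho^{1-\Theta}$.*

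**Proof.** We may assume $\sup_{u\le a}|V_u|\le B$.

*Jumps.* Let $\tau$ be the time of the first jump after $a$ with size in $[r,2r]$, and let $q=\mathbb P(E_I\mid\mathcal F_a)$. By compensation and (K2),
$$q\ge cr^{-\nu}\,\mathbb E[\tau\wedge b\wedge\zeta-a\mid\mathcal F_a]\ge c\rho r^{-\nu}(1-q).$$
This proves the claim, since $\rho r^{-\nu}=\rho^{1-\nu h}\to0$.

*Steps and spikes.* By Lemma 2, for large $n$,
$$\mathbb P(\tau_{i+1}>\tau_i+\rho\mid\mathcal F_{\tau_i})\ge\tfrac12\quad\text{on }\{\tau_i<\infty\}.\tag{9}$$
A jump larger than $2\delta$ in $(\tau_i,\tau_{i+1}]$ can occur only at $\tau_{i+1}$. So, if $g\ge0$ is predictable and vanishes unless $|z|>2\delta$ and $s\le b$,
$$\mathbb E[g(\tau_{i+1},z_{i+1})\mid\mathcal F_{\tau_i}]=\mathbb E\Big[\int_{\tau_i}^{\tau_{i+1}}\!\!\int g(s,z)K_s(V_{s-},dz)\,ds\,\Big|\,\mathcal F_{\tau_i}\Big].\tag{10}$$
We use this for $i=0$, and for $i=1$ on $A$. In both cases $|V|<B+1$ before $\tau_{i+1}$, so the stopping at $\zeta$ has no effect on the formula.

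By (9), (10) and (K2), we have $\mathbb P(A\mid\mathcal F_a)\ge c\rho r^{-\nu}$. One more use of (9) settles the case of steps.

For spikes, note that $(d+1)(H-h)<2\nu h-1<\nu h<2h$. So $\eta\ge r^{2/(d+1)}$, and (K3) applies. On $A$, we have $|V_{s-}-V_{\tau_1-}|\le3r$ for $\tau_1<s\le\tau_2$. Hence (9), (10) and (K3) give, on $A$,
$$\mathbb P\big(\tau_2\le\tau_1+\eta\rho,\ |z_1+z_2|\le\delta\mid\mathcal F_{\tau_1}\big)\ge\frac12\int_{\tau_1}^{\tau_1+\eta\rho}\kappa(s',V_{\tau_1-},z_1)\,ds'.$$
By (9), requiring $\tau_3>b$ costs at most another factor $1/2$. Now apply (10) with $i=0$ to
$$g(s,z)=\mathbf 1_{a+\rho/3<s\le a+2\rho/3}\,\mathbf 1_{r\le|z|\le2r}\int_s^{s+\eta\rho}\kappa(s',V_{s-},z)\,ds'.$$
By (9) and the second inequality of (K3), the conditional probability of a spike is at least
$$c\,\rho\cdot\eta\rho\cdot r^{-2\nu}\eta^d=c\rho^{1-D(h,H)}.\qquad∎$$

To make up for the lack of independence, we weight each cell by the inverse of its conditional probability:
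$$W_I=\frac{\mathbf 1_{E_I}}{\mathbb P(E_I\mid\mathcal F_a)},\qquad m_n(dt)=\sum_{I\subset J}W_I\mathbf 1_I(t)\,dt,\qquad\ell_n=n^2\rho^{\Theta}.$$
On $\Omega_B$, the measure $m_n$ is carried by the cells that show the pattern.

**Lemma 6.** *Almost surely, for large $n$, every interval $L\subset J$ with $|L|\ge\ell_n$ satisfies $|L|/4\le m_n(L)\le4|L|$. Consequently $m_n(L)\le4(|L|+\ell_n)$ for every interval $L$.*

**Proof.** The variable $pW_I$ lies in $[0,1]$, is $\mathcal F_b$-measurable, and has conditional mean $p$ given $\mathcal F_a$. By convexity, $\mathbb E[e^{upW_I}\mid\mathcal F_a]\le\exp(p(e^u-1))$ for all real $u$. So the usual Chernoff bounds apply. If $L$ is a union of $j$ consecutive cells, then $m_n(L)\notin[|L|/2,2|L|]$ with probability at most $2e^{-jp/8}$.

When $|L|\ge\ell_n/2$, we have $jp\ge cn^2/2$. There are $O(4^n)$ such unions, so the Borel–Cantelli lemma applies. Finally, an interval $L\subset J$ with $|L|\ge\ell_n$ lies between two such unions with lengths in $[|L|/2,2|L|]$. ∎

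### 5.2 Most spikes have quiet surroundings

A *dyadic scale* is a number $2^{-j}$ with $j\ge0$. For a cell $I=[a,b]$, put $I^+=[b+\rho,b+2\rho]$.

For the spike pattern and a dyadic scale $\sigma\ge\rho$, call $I$ *$\sigma$-good* if the following three conditions hold.

- **(G1)** $\sup_{[a-R,a]}|V-V_a|\le R^H$ for all dyadic scales $R\in[\rho,\sigma]$.
- **(G2)** $\sup_{[b,b+R]}|V-V_b|\le R^H$ for all dyadic scales $R\in[\rho,\sigma]$.
- **(G3)** The set $F_I$ has Lebesgue measure at least $\rho/2$, where
$$F_I=\{t\in I^+:\operatorname{diam}V([t-R,t+R])\le R^H\text{ for all dyadic scales }R\le\rho\}.$$

For jumps and steps, we declare every cell good and put $F_I=I^+$. Let $\mathrm{Bad}_n(\sigma)$ be the union of the cells that are not $\sigma$-good.

**Lemma 7.** *Almost surely, $\liminf_nm_n(\mathrm{Bad}_n(\sigma))\to0$ as $\sigma\to0$.*

**Proof.** By Lemma 2, (G1) fails with probability at most $C\sum_{R\le\sigma}R^{1-\nu H}\le C\sigma^{1-\nu H}$. This event is $\mathcal F_a$-measurable, and $\mathbb E[W_I\mid\mathcal F_a]=1$.

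Given $\mathcal F_b$, the probability that (G2) fails is also at most $C\sigma^{1-\nu H}$. Each $t\in I^+$ lies outside $F_I$ with conditional probability at most $C\rho^{1-\nu H}$, because the intervals $[t-R,t+R]$ lie to the right of $b$. By Fubini's theorem and Markov's inequality, (G3) fails with conditional probability at most $C\rho^{1-\nu H}$.

Since $W_I$ is $\mathcal F_b$-measurable with mean $1$, these bounds give $\mathbb E\,m_n(\mathrm{Bad}_n(\sigma))\le C\sigma^{1-\nu H}$. By Fatou's lemma, $\sum_\sigma\liminf_nm_n(\mathrm{Bad}_n(\sigma))$ has finite expectation. ∎

## 6. The Cantor construction

Fix an outcome in $\Omega_B$ for which Propositions 3 and 4 and Lemmas 6 and 7 hold, as far as they apply, for all patterns and all rational parameters. The rest of the proof is deterministic. This is why the theorems hold for all exponents simultaneously.

The next lemma adapts the usual ubiquity construction [9, 4], keeping control of the intermediate scales.

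**Lemma 8.** *Fix a pattern and a nonempty open interval $U\subset J$. Let $(h_k,H_k)_{k\ge1}$ be rational parameters whose exponents $\Theta_k$ converge to some $\Theta\in[0,1]$. Then there are dyadic scales with $4\rho_k\le\sigma_k\le\rho_{k-1}/4$, a nonempty compact set $\mathcal K\subset U$, and a probability measure $\mu$ on $\mathcal K$, with the following properties.*

*(i) Every set of dimension less than $\Theta$ is $\mu$-null.*

*(ii) For each $t\in\mathcal K$ and $k\ge1$, there is a $\sigma_k$-good cell $I_k$ of length $\rho_k$ that shows the pattern with parameters $(h_k,H_k)$, such that*
$$t\in I_k^+,\qquad\operatorname{dist}(t,F_{I_k})<\sigma_{k+1}.$$
*The cell $I_k$ satisfies (7) if the pattern is a spike, and (8) if it is a step.*

**Proof.** We build finite families $\mathcal C_k$ of cells of length $\rho_k$, with masses $\mu[I]$ summing to $1$. Let $\mathcal C_0$ consist of one cell $I_0$ with $I_0^+\subset U$, and put $F_{I_0}=I_0^+$.

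Suppose $\mathcal C_{k-1}$ is built. Below, $m_n$ and $\ell_n$ refer to the parameters $(h_k,H_k)$. By Lemma 7, choose $\sigma_k\le\rho_{k-1}/4$ such that
$$\liminf_nm_n(\mathrm{Bad}_n(\sigma_k))<\rho_{k-1}/32 .$$
For $I\in\mathcal C_{k-1}$, the open set
$$O_I=\{t\in\operatorname{int}I^+:\operatorname{dist}(t,F_I)<\sigma_k\}$$
has measure at least $\rho_{k-1}/2$. So it contains a finite disjoint union $A_I$ of nondegenerate compact intervals, of total length at least $\rho_{k-1}/4$. For large $n$, Lemma 6 gives $m_n(A_I)\ge\rho_{k-1}/16$, and every cell $I'$ meeting $A_I$ satisfies $I'^+\subset O_I$.

Put $M_k=32\max_{I\in\mathcal C_{k-1}}\mu[I]/\rho_{k-1}$. Choose $n=n_k$ so large that these two facts hold for all $I\in\mathcal C_{k-1}$, that Lemma 6, (7) and (8) apply, and that, with $\rho_k=2^{-n}$,
$$m_n(\mathrm{Bad}_n(\sigma_k))\le\rho_{k-1}/32,\qquad\rho_k\le\sigma_k/4,\qquad M_k\ell_n\le\rho_k^{\Theta_k-1/k}.$$

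The *children* of $I$ are the $\sigma_k$-good cells of length $\rho_k$ that meet $A_I$ and show the pattern. Their total $m_n$-mass is at least $\rho_{k-1}/32$. Distinct parents have distinct children, since the sets $O_I$ are disjoint. Let $\mathcal C_k$ be the family of all children, and share $\mu[I]$ among the children of $I$ in proportion to $m_n$. Then
$$\mu[I']\le M_k\,m_n(I')\le8M_k\ell_n\le8\rho_k^{\Theta_k-1/k}\qquad(I'\in\mathcal C_k).\tag{11}$$

Each infinite line of descent $(I_k)$ determines a point $\bigcap_kI_k^+$. Let $\mathcal K$ be the set of these points. Let $\mu$ be the image on $\mathcal K$ of the measure on lines of descent defined by the masses. Property (ii) holds by construction.

To prove (i), let $0<s<\Theta$. For large $k$, (11) at stage $k-1$ gives $M_k\le256\rho_{k-1}^{s-1}$, and we also have $M_k\ell_{n_k}\le\rho_k^s$. Let $L$ be an interval with $\rho_k\le|L|<\rho_{k-1}$. The cells $I'\in\mathcal C_k$ for which $I'^+$ meets $L$ lie in an interval of length $3|L|$. By (11) and Lemma 6,
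$$\mu(L)\le4M_k(3|L|+\ell_{n_k})\le C\big(\rho_{k-1}^{s-1}|L|+\rho_k^s\big)\le C|L|^s .$$
So $\mu$ vanishes on sets of zero $s$-dimensional Hausdorff measure. ∎

**Lemma 9.** *Apply Lemma 8 to spikes, with $(h_k,H_k)\to(h,H)$ and $0<h<H$. Then every $t\in\mathcal K$ satisfies $h_V(t)=h$ and $H_X(t)\ge H$.*

**Proof.** Let $I_k=[a_k,b_k]$ be the cells given by (ii). There is a jump of size at least $\rho_k^{h_k}$ within distance $3\rho_k$ of $t$. By (F1), $h_V(t)\le h$.

Fix $0<h'<h<H'<H$. We consider only indices $k$ so large that $h_k\ge h'$ and $H_k\ge H'$. We claim that
$$|V_u-V_t|\le C|u-t|^{H'}\quad\text{for }u\text{ near }t,\ u\notin\textstyle\bigcup_kI_k.\tag{12}$$
Put $R=|u-t|>0$. One of the following two cases holds for some $k$.

*Case 1: $\sigma_{k+1}/2\le R\le\rho_k/8$.* There is $t'\in F_{I_k}$ with $|t-t'|<\sigma_{k+1}\le2R$. Choose a dyadic scale $R'\in[3R,6R)$. Then $R'\le\rho_k$, and both $u$ and $t$ lie in $[t'-R',t'+R']$. So $|V_u-V_t|\le(6R)^{H'}$.

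*Case 2: $\rho_k/8\le R\le\sigma_k/2$.* Let $R'$ be the smallest dyadic scale with $R'\ge R+2\rho_k$. Then $\rho_k\le R'\le\sigma_k$ and $R'\le34R$. We have $t\in[b_k,b_k+R']$. Since $u\notin I_k$, we also have $u\in[a_k-R',a_k]\cup[b_k,b_k+R']$. By (G1), (G2) and (7), $|V_u-V_t|\le6(34R)^{H'}$.

This proves (12).

Now let $u\in I_k$, so that $|u-t|\ge\rho_k$. By (G2) and (7), $|V_t-V_{a_k}|\le C\rho_k^{H'}$. Using (7) again,
$$|V_u-V_t|\le C\rho_k^{h'}\le C|u-t|^{h'},\qquad\int_{I_k}|V_s-V_t|\,ds\le C\rho_k^{1+H'}.$$
The first bound and (12) give $h_V(t)\ge h'$. The second bound and (12) give, for all $u$ near $t$,
$$|X_u-X_t-(u-t)V_t|\le C|u-t|^{1+H'}+C\sum_{k:\rho_k\le|u-t|}\rho_k^{1+H'}\le C|u-t|^{1+H'}.$$
So $H_X(t)\ge H'$. Let $h'\uparrow h$ and $H'\uparrow H$. ∎

## 7. Proofs of the theorems

We use two observations.

**(O1)** By Lemma 6, for large $n$, every $t\in J$ has a cell showing any given pattern inside $[t-2\ell_n,t+2\ell_n]$.

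**(O2)** By Proposition 3, for $h>0$ the set $\{h_V<h\}$ is a countable union of sets of dimension less than $\nu h$. For $h=0$ it is empty.

**Proof of Theorem 1.** Suppose $V\in C^\alpha(t)$. Apply (O1) to jumps with any rational $h\in(0,1/\nu)$. By (F1), $\rho^h\le C(n^2\rho^{\nu h})^\alpha$ for large $n$. Hence $\alpha\le1/\nu$.

Now let $0\le h\le1/\nu$. Apply Lemma 8 to jumps with $h_k\to h$, so that $\Theta=\nu h$. By (F1), $h_V\le h$ on $\mathcal K$. By (O2), $h_V=h$ holds $\mu$-almost everywhere. So $\{h_V=h\}\cap U$ is nonempty, and by Lemma 8(i) its dimension is at least $\nu h$. Proposition 3 gives the opposite inequality. ∎

**Proof of Theorem 2.** *The uniform bound.* Suppose $X\in C^\alpha(t)$ with $\alpha\le N$. Apply (O1) to steps. By (8), $\rho^{1+h}\le C(n^2\rho^{\nu h})^\alpha$ for large $n$, so $\alpha\le(1+h)/(\nu h)$. Letting $h\uparrow1/\nu$ gives $\alpha\le1+1/\nu$. Since $N>1+1/\nu$, we conclude that $H_X\le1/\nu$.

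*Cusps and the spectrum of $X$.* Let $0\le h\le1/\nu$, and apply Lemma 8 to steps with $h_k\to h$. By (8), $H_X\le h$ on $\mathcal K$. By (O2) and $h_V\le H_X$, we have $h_V=H_X=h$ at $\mu$-almost every point. So $E(h,h)\cap U$ is nonempty and has dimension at least $\nu h$. The upper bounds follow from Proposition 3 and the inclusions
$$E(h,h)\subset\{H_X=h\}\subset\{h_V\le h\}.$$

*Oscillating singularities.* If $h\ge1/\nu$, then $E^{\rm osc}(h)$ is empty because $H_X\le1/\nu$. If $h<1/\nu$, then $E^{\rm osc}(h)$ is contained in the union of the sets $G(h,h+1/j)$ over large integers $j$. By Proposition 4, it is empty if $h\le1/(2\nu)$, and it has dimension at most $2\nu h-1$ otherwise.

Let $1/(2\nu)<h<1/\nu$, and take $H\in(h,1/\nu)$ with $D(h,H)>0$. Lemmas 8 and 9 give a set $\mathcal K\subset E^{\rm osc}(h)\cap U$ with $\dim\mathcal K\ge D(h,H)$. Letting $H\downarrow h$ gives the lower bound $2\nu h-1$. ∎

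**Proof of Theorem 3.** By Lemma 1, (H1) and (K4) hold. Since $E(h,H)\subset G(h,H)$, Proposition 4 gives the upper bound, and shows that $E(h,H)$ is empty when $D(h,H)<0$.

Suppose $D(h,H)\ge0$, which forces $h>0$. Choose rationals $h<h_k<H_k<H$ with $(h_k,H_k)\to(h,H)$. The function $D$ is strictly increasing in $h$ and strictly decreasing in $H$, so $D(h_k,H_k)>0$. Lemmas 8 and 9 give a probability measure $\mu$, carried by
$$\{t\in U:h_V(t)=h,\ H_X(t)\ge H\},$$
that vanishes on sets of dimension less than $D(h,H)$.

Since $H_X\le1/\nu$, the points of this set where $H_X>H$ lie in the union of the sets $G(h,H+1/j)$ over the integers $j\ge1$ with $H+1/j\le1/\nu$. By Proposition 4, each of these sets is empty or has dimension at most $D(h,H+1/j)<D(h,H)$. So their union is $\mu$-null.

Hence $\mu$ is carried by $E(h,H)\cap U$. This set is therefore nonempty and has dimension at least $D(h,H)$. For $d=3$, we have $D(h,H)=2\nu h-1-4(H-h)$. ∎
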